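\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{example*}{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\rub}{\mathsf{rub}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mct}{\mathcal{M}^{\mathsf{ct}}}
\newcommand{\Mvir}{[\mathsf{M}_{g,\Delta}]^{\mathsf{vir}}}
\newcommand{\Ng}{N_{g,\Delta}^{\mathbf{k}}}
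\newcommand{\Ntrop}{N_{\mathsf{trop}}^{\Delta,\mathbf{k}}}
\newcommand{\Tp}{T_{\Delta,p}^{\mathbf{k}}}

\begin{document}

\title{A short proof of the refined tropical correspondence with descendants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kennedy-Hunt, Shafi and Urundolil Kumaran showed that the descendant logarithmic Gromov--Witten invariants of a toric surface with a $\lambda_g$ insertion are computed by a $q$-refined count of rational tropical curves. We reprove their theorem without degenerating the surface and without integrable hierarchies. The sum over tropical curves comes from intersecting boundary divisors over the moduli space of curves of compact type. All vertex contributions then follow from one linear relation, obtained by differentiating the identity $\theta^{g+1}=0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

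\section*{Introduction}

This paper concerns the Gromov--Witten theory of a toric surface relative to its whole toric boundary, in all genera. Its purpose is to give a short proof of the main theorem of Kennedy-Hunt, Shafi and Urundolil Kumaran \cite{KSU}.

The discrete data are a multiset $\Delta^\circ=\{\delta_1,\dots,\delta_r\}$ of non-zero vectors in $\ZZ^2$ summing to zero, and a tuple $\mathbf{k}=(k_1,\dots,k_n)$ of non-negative integers, subject to
\begin{equation}\label{eq:dim}
r-1=n+\sum_{i=1}^n k_i .
\end{equation}
The theorem compares two counts.
\begin{enumerate}[(1)]
\item The number $\Ng$ is a virtual count of genus $g$ curves in a toric surface, with contact orders $\Delta^\circ$ along the boundary. The insertions are $(-1)^g\lambda_g$ and $n$ point conditions, the $i$-th of which carries $\psi_i^{k_i}$.
\item The Laurent polynomial $\Ntrop(q)$ in $q^{1/2}$ is a weighted count of rational tropical curves of degree $\Delta^\circ$. The curves must have a vertex of valency $k_i+2$ at the $i$-th of $n$ generic points of $\RR^2$. Up to normalisation, the weights are those of Blechman and Shustin \cite{BS}.
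\end{enumerate}
Full definitions are in Sections \ref{sec:trop} and \ref{sec:statement}.

\begin{maintheorem}[{\cite[Theorem A]{KSU}}]\label{thm:main}
With $q=e^{\ii u}$,
\[
\sum_{g\geq 0}\Ng\,u^{2g-2+r-\sum_i k_i}=\Ntrop(q).
\]
\end{maintheorem}

In particular $\Ntrop(q)$ does not depend on the points, as was first shown in \cite{BS}.

\subsection{Tropical correspondence theorems}
Correspondence theorems begin with Mikhalkin \cite{Mik} and Nishinou--Siebert \cite{NS}. Markwig--Rau \cite{MRau} and Mandel--Ruddat \cite{MRud} matched $\psi$ classes with vertices of higher valency. Bousseau \cite{Bou} matched $\lambda$ classes with the $q$-refined multiplicities of Block and G\"ottsche \cite{BG}. Theorem \ref{thm:main} treats $\psi$ classes and $\lambda_g$ together.

\subsection{Relationship to literature}
The proof in \cite{KSU} has three stages. We keep the main input of the second and dispense with the other two.
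\begin{enumerate}[(1)]
\item In \cite{KSU} the invariant is cut into vertex contributions by a toric degeneration, the decomposition formula \cite{ACGS}, the gluing formula \cite{RanExp} and results of \cite{Bou}. We instead represent the point conditions by a piecewise polynomial and push it forward. Such representatives are used for Hurwitz numbers in \cite{CMR} and for Severi degrees in \cite{RUK}. In genus zero, a correspondence theorem is deduced from the toroidal structure of the moduli space in \cite{RanSk}.
\item The vertex contributions are moved to $\Mbar_{g,m}$ in \cite{KSU} by the comparison of rigid and rubber maps due to Ranganathan and Urundolil Kumaran \cite{RUK}, and $\lambda_g$ is used to restrict to curves of compact type. We borrow this idea, but apply it once to the whole invariant.
\item The resulting integrals are evaluated in \cite{KSU} through the theorem of Buryak and Rossi \cite{BR}, which identifies a double ramification hierarchy \cite{Bur} with the noncommutative KdV hierarchy. A Moyal product calculation and a combinatorial identity of Blomme finish the argument. We compute the integrals directly, including the trivalent one found in \cite{Bou} and \cite[Theorem 2.1]{BR}. Our relation is of the same kind as the boundary relations of \cite{BSSZ} behind the hierarchy. Determining a vertex by consistency is an idea found in \cite{Bou,BS,BR}, and the description of refined descendant multiplicities by the quantum torus appears in work of Mandel \cite{Man}.
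\end{enumerate}

\subsection{Proof strategy: compact type curves and the theta divisor}
Beyond foundational material we quote two results: the comparison theorem of \cite{RUK}, and Hain's formula together with the vanishing $\theta^{g+1}=0$. The proof in \cite{KSU} also rests on both, on the second through \cite{BR}. We use no result of \cite{KSU} or \cite{Bou}, and neither of the main theorems of \cite{BR}.

Because of $\lambda_g$, only curves whose dual graph is a tree matter. Over this locus the point conditions become a product of $2n-2$ boundary divisors on a blowup. The product pushes forward to a sum of strata indexed by rational tropical curves, with determinants as coefficients (Proposition \ref{prop:decomp}).

It remains to compute a series $s$ attached to unpointed vertices and a series $F$ attached to pointed ones. Differentiating $\theta^{g+1}=0$ gives
\[
\sum_{j=1}^m s(u\,w\wedge v_j)\,F(v_1,\dots,v_j+w,\dots,v_m)=0
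\qquad\text{whenever } w+v_1+\dots+v_m=0 .
\]
A special case reads $2s(u)s'(u)=s(2u)$, which with one genus one integral forces $s(u)=2\sin(u/2)$. The same relation then determines $F$, by making its arguments equal one at a time.

\begin{example*}
Let $\Delta^\circ=\{\pm(1,0),\pm(0,1)\}$ and $\mathbf{k}=(2)$. The only tropical curve is a cross centred at the given point, with multiplicity $(q+4+q^{-1})/6$. Hence $\sum_g\Ng u^{2g}=(2+\cos u)/3=1-u^2/6+\cdots$.
\end{example*}

\section{Tropical enumerative geometry}\label{sec:trop}

Let $\Delta=(0,\dots,0,\delta_1,\dots,\delta_r)$, with $n$ zeros. Since $r\neq1$, equation \eqref{eq:dim} forces $n\geq1$ and $r\geq 2$. A tuple is \emph{balanced} if its sum is zero. We write $v\wedge v'=\det(v,v')$.

\subsection{First definitions}
By a \emph{tree} $\Gamma$ we mean a finite tree, with edge set $E(\Gamma)$, together with $n+r$ labelled legs attached to its vertices. The \emph{slope} of the $i$-th leg is the $i$-th entry of $\Delta$. The slope of an oriented edge is the sum of the slopes of the legs lying beyond it. This is the only choice for which the tuple $\Delta_V$ of slopes leaving each vertex $V$ is balanced.

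Let $n_V$ be the number of edges and legs at $V$. The tree is \emph{stable} if $n_V\geq3$ for all $V$. A vertex is \emph{pointed} if it carries one of the first $n$ legs. These legs are not counted in its \emph{valency}.

A \emph{rational tropical curve of degree $\Delta$} is a stable tree with positive edge lengths and a map $h\colon\Gamma\to\RR^2$ which is affine on each edge and leg, with the above slopes. For $i\leq n$ the $i$-th leg is contracted to a point $h_i$. Given $p=(p_1,\dots,p_n)\in(\RR^2)^n$, let $\Tp$ be the set of such curves for which $h_i=p_i$ and the vertex carrying leg $i$ has valency at least $k_i+2$, for all $i\leq n$.

\subsection{Evaluation maps}
Let $W=(\RR^2)^n/\RR^2$ be the space of $n$ points up to translation, with lattice $(\ZZ^2)^n/\ZZ^2$. Its dimension is
\[
d=2n-2 .
\]
On any tree the edge lengths determine $h$ up to translation. So $(h_1,\dots,h_n)$ defines an integral linear map and a cone
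\[
\ev_\Gamma\colon\RR^{E(\Gamma)}\to W,\qquad C_\Gamma=\ev_\Gamma\big(\RR_{\geq0}^{E(\Gamma)}\big).
\]
The column of $\ev_\Gamma$ indexed by an edge translates the points beyond that edge by its slope. We note two consequences.
\begin{enumerate}[(E1)]
\item If $\ev_\Gamma$ is injective then $\Gamma$ is stable. Indeed, a vertex with $n_V\leq2$ meets either an edge with zero column or two edges with equal columns.
\item If $\ev_\Gamma$ is surjective then the first $n$ legs lie on distinct, non-adjacent vertices. Otherwise some $h_i-h_j$ would be confined to a line.
\end{enumerate}
Contracting one of the edges in (E1) does not change $C_\Gamma$. Hence every cone $C_\Gamma$ comes from a stable tree, and there are finitely many of them. We call $p$ \emph{generic} if its class in $W$, also written $p$, lies in no $C_\Gamma$ of dimension less than $d$. This is an open dense condition, and we assume it from now on.

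Let $R_p$ be the set of trees with exactly $d$ edges and $p\in C_\Gamma$. For $\Gamma\in R_p$ the map $\ev_\Gamma$ is invertible. So $\Gamma$ is stable and underlies exactly one tropical curve through $p$. Put $k_V=k_i$ if $V$ carries leg $i\leq n$, and $k_V=0$ if $V$ is unpointed.

\begin{lemma}\label{lem:types}
Passing to the underlying tree identifies $\Tp$ with the set of $\Gamma\in R_p$ such that $n_V=k_V+3$ for all $V$.
\end{lemma}

\begin{proof}
Such a tree gives an element of $\Tp$. Conversely, let $\Gamma$ underlie an element of $\Tp$. By genericity $\ev_\Gamma$ is surjective, so $|E(\Gamma)|\geq d$ and (E2) applies. Every tree satisfies $\sum_V(n_V-3)=n+r-3-|E(\Gamma)|$, so \eqref{eq:dim} gives
\[
\sum_V(n_V-3-k_V)=d-|E(\Gamma)|\leq 0 .
\]
Every summand is non-negative. Hence all of them vanish and $|E(\Gamma)|=d$.
\end{proof}

In particular the curves in $\Tp$ are rigid, and their unpointed vertices are trivalent. They are the curves counted in \cite{KSU}.

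\subsection{Multiplicities}
For a balanced tuple $(v_1,\dots,v_m)$ in $\ZZ^2$ put
\[
M(v_1,\dots,v_m)=\frac1{m!}\sum_{\sigma\in S_m}q^{\frac12\sum_{i<j}v_{\sigma(i)}\wedge v_{\sigma(j)}} .
\]
By balancing, the exponent depends only on the cyclic order defined by $\sigma$. Thus $M$ is the function $\mu_m/(m-1)!$ of \cite{KSU}. For a vertex $V$ of a curve in $\Tp$ set
\[
m_V(q)=\begin{cases}
-\ii\,\big(q^{|v\wedge v'|/2}-q^{-|v\wedge v'|/2}\big)&\text{if $V$ is unpointed and }\Delta_V=(v,v',-v-v'),\\[2pt]
M(v_1,\dots,v_m)&\text{if $V$ is pointed and }\Delta_V=(0,v_1,\dots,v_m).
\end{cases}
\]
The refined tropical count is
\[
\Ntrop(q)=\sum_{h\in\Tp}\prod_V m_V(q).
\]

\subsection{The determinant of a tropical curve}
For an unpointed vertex with $\Delta_V=(v,v',-v-v')$ write $|V|=|v\wedge v'|$. The next lemma is well known, see \cite{GM,MRau}. We include a proof.

\begin{lemma}\label{lem:det}
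If $\ev_\Gamma$ is invertible and all unpointed vertices of $\Gamma$ are trivalent, then $|\det\ev_\Gamma|=\prod_{V\text{ unpointed}}|V|$. The product has $n-1$ factors.
\end{lemma}

\begin{proof}
The tree has $2n-2$ edges, so by (E2) it has $n$ pointed and $n-1$ unpointed vertices. We induct on $n$, the case $n=1$ being trivial.

No edge joins two pointed vertices, and at most $n-2$ edges join two unpointed ones. So at least $n$ edges join a pointed vertex to an unpointed one, and some unpointed $V$ meets two of them. Say they leave $V$ with slopes $v,v'$, have lengths $\ell,\ell'$, and end at the vertices carrying legs $i,j\leq n$. Then $h_i-h_j=\ell v-\ell'v'$.

Let $\Gamma'$ be obtained by contracting these two edges and deleting leg $j$. The map $\ev_\Gamma$ sends $\{\ell=\ell'=0\}$ to $\{h_i=h_j\}$, and this restriction is $\ev_{\Gamma'}$. So $\ev_\Gamma$ is block triangular in lattice bases, and $|\det\ev_\Gamma|=|V|\cdot|\det\ev_{\Gamma'}|$. The inductive hypothesis applies to $\Gamma'$.
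\end{proof}

\section{Precise statement of the main theorem}\label{sec:statement}

We work over $\CC$, and Chow groups have rational coefficients.

\subsection{Logarithmic Gromov--Witten invariants}
Let $X$ be a complete toric surface whose fan contains the rays spanned by the $\delta_j$. Let $\mathsf{M}_{g,\Delta}$ be the space of genus $g$ stable logarithmic maps to $X$, relative to the toric boundary, with $n+r$ markings of contact orders $\Delta$ \cite{AC,Chen,GS}. The contact orders determine the curve class. There are evaluation maps $\ev_i\colon\mathsf{M}_{g,\Delta}\to X$ for $i\leq n$, and a forgetful map $\pi\colon\mathsf{M}_{g,\Delta}\to\Mbar_{g,n+r}$. As in \cite{KSU}, we pull back $\lambda_g$ and $\psi_i$ along $\pi$ and set
\[
\Ng=\int_{\Mvir}(-1)^g\lambda_g\prod_{i=1}^n\psi_i^{k_i}\,\ev_i^\star(\pt).
\]
This number is unchanged by toric blowups of $X$ \cite{AW}, so we take $X$ smooth and projective.

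\subsection{Main theorem}
By \eqref{eq:dim} we have $r-2-\sum_ik_i=n-1$. Theorem \ref{thm:main} is therefore the following statement.

\begin{theorem}[Theorem \ref{thm:main}]
For generic $p$ and $q^{1/2}=e^{\ii u/2}$,
\[
u^{n-1}\sum_{g\geq0}\Ng\,u^{2g}=\sum_{h\in\Tp}\prod_Vm_V(q).
\]
\end{theorem}

\section{Decomposition on the compact type locus}\label{sec:decomp}

In this section we write the Gromov--Witten cycle as a sum over $R_p$.

\subsection{The theta divisor}
Let $D_{g',I}$ be the class of the divisor in $\Mbar_{g,m}$ where a node separates off a curve of genus $g'$ with markings $I$. It is zero if either side is unstable. For balanced $a\in\QQ^m$ put $a_I=\sum_{i\in I}a_i$ and
\begin{equation}\label{eq:theta}
\theta(a)=\frac12\sum_ia_i^2\psi_i-\frac14\sum_{g'=0}^g\sum_{I\subseteq\{1,\dots,m\}}a_I^2\,D_{g',I}.
\end{equation}
Let $\Mct_{g,m}\subseteq\Mbar_{g,m}$ be the locus of curves whose dual graph is a tree. We use the following standard facts, which are collected at the start of \cite[Section 2]{BR}.
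\begin{enumerate}[(T1)]
\item A Chow class that vanishes on $\Mct_{g,m}$ is annihilated by $\lambda_g$.
\item (Hain \cite{Hain}; in Chow, Grushevsky--Zakharov \cite{GZ}.) Let $a$ be integral. On $\Mct_{g,m}$, the pullback of the zero section of the universal Jacobian along the Abel--Jacobi section of $a$ is $\theta(a)^g/g!$, and $\theta(a)^{g+1}=0$.
\item Under a gluing map $\Mbar_{g_1,m_1+1}\times\Mbar_{g_2,m_2+1}\to\Mbar_{g,m}$, the class $\lambda_g$ pulls back to $\lambda_{g_1}\lambda_{g_2}$. The class $\theta(a)$ pulls back to the sum of the theta classes of the factors, with weights at the node fixed by balancing. If $a_i=0$, then $\lambda_g$ and $\theta(a)$ are pulled back along the map forgetting marking $i$.
\end{enumerate}

By (T1), (T2) and homogeneity, $\lambda_g\theta(a)^{g+1}=0$ for all rational $a$. Let $\langle a,c\rangle=\theta(a+c)-\theta(a)-\theta(c)$ be the bilinear form of $\theta$. Differentiating in the direction of a balanced vector $c$ gives
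\begin{equation}\label{eq:polar}
\lambda_g\,\theta(a)^g\,\langle a,c\rangle=0 .
\end{equation}

View a balanced tuple $\mathbf{v}=(v_1,\dots,v_m)$ in $\QQ^2$ as a matrix with rows $a$ and $b$, and define
\[
\Lambda_g(\mathbf{v})=(-1)^g\lambda_g\,\frac{\theta(a)^g}{g!}\,\frac{\theta(b)^g}{g!}\ \in\ \mathsf{A}_{m-3}(\Mbar_{g,m}).
\]
The dimension $m-3$ of this cycle does not depend on $g$.

\begin{lemma}\label{lem:Lambda}
The classes $\Lambda_g$ have the following properties.
\begin{enumerate}[(1)]
\item Under a gluing map as in (T3), $\Lambda_g$ pulls back to $\Lambda_{g_1}\times\Lambda_{g_2}$, with vectors at the node fixed by balancing.
\item For every rational $2\times2$ matrix $A$ we have $\Lambda_g(A\mathbf{v})=(\det A)^{2g}\Lambda_g(\mathbf{v})$, where $0^0=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), expand $\lambda_{g_1}\lambda_{g_2}(\theta_1+\theta_2)^g/g!$ and use $\lambda_{g_i}\theta_i^{g_i+1}=0$. Statement (2) is clear for diagonal matrices. It holds for shears because $\theta(b+ta)=\theta(b)+t\langle a,b\rangle+t^2\theta(a)$, and $\lambda_g\theta(a)^g$ kills the last two terms; the roles of $a$ and $b$ are symmetric. Every matrix is a product of shears and diagonal matrices.
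\end{proof}

\subsection{The toric contact cycle}
Let $T$ be the dense torus of $X$ and let $Y_j$ be the toric divisor corresponding to $\delta_j$. The evaluation maps at all markings give $\ev\colon\mathsf{M}_{g,\Delta}\to\Ev=X^n\times\prod_jY_j$. Write $\Ev^\circ=T^n\times\prod_jY_j^\circ$ for the dense torus. Let $\Ev^\rub$ be a sufficiently fine smooth toric compactification of $\Ev^\circ/T$. After a toric modification of $\Ev$, the quotient map extends to a proper morphism $\rho$ to $\Ev^\rub$.

Suppose that a metric graph admits a balanced map of degree $\Delta$ to $\RR^2$. The positions of its legs, up to simultaneous translation, then define a point in the fan of $\Ev^\rub$. Call this assignment $\ev^{\mathsf{trop}}$.

\begin{theorem}[{\cite[Theorem B and Section 3.4]{RUK}}]\label{thm:RUK}
Let $\gamma\in\mathsf{A}^\star(\Ev)$, and let $\phi$ be a piecewise polynomial on the fan of $\Ev^\rub$ representing $\rho_\star\gamma$. There is a logarithmic modification $\nu$ of $\Mbar_{g,n+r}$, carrying a piecewise polynomial $\gamma_\rub$ that extends $\phi\circ\ev^{\mathsf{trop}}$, such that
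\[
\pi_\star\big(\ev^\star\gamma\cap\Mvir\big)=\nu_\star\big(\gamma_\rub\cap\mathsf{TC}_g(\Delta)\big).
\]
Here $\mathsf{TC}_g(\Delta)$ is the product of the logarithmic double ramification cycles of the rows $a,b$ of $\Delta$.
\end{theorem}

A logarithmic double ramification cycle is defined by pulling back the zero section of the Jacobian after resolving the Abel--Jacobi section \cite{HPS}. Over $\Mct_{g,n+r}$ that section is already a morphism. So (T2) gives
\begin{equation}\label{eq:TC}
\mathsf{TC}_g(\Delta)=\nu^\star\Big(\frac{\theta(a)^g}{g!}\,\frac{\theta(b)^g}{g!}\Big)\qquad\text{over }\Mct_{g,n+r}.
\end{equation}

\subsection{Decomposition}
For $\Gamma\in R_p$ and genera $g_V\geq0$ with sum $g$, let $\xi\colon\prod_V\Mbar_{g_V,n_V}\to\Mbar_{g,n+r}$ be the gluing map. A stable tree has no automorphisms, so $\xi$ has degree one onto a stratum of codimension $d$.

\begin{proposition}\label{prop:decomp}
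In the Chow group of $\Mbar_{g,n+r}$,
\[
(-1)^g\lambda_g\cap\pi_\star\Big(\prod_{i=1}^n\ev_i^\star(\pt)\cap\Mvir\Big)
=\sum_{\Gamma\in R_p}|\det\ev_\Gamma|\sum_{\sum g_V=g}\xi_\star\prod_V\Lambda_{g_V}(\Delta_V).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a representative for the point conditions.}
The connected component of $p$ in the generic locus of $W$ is an open cone. It therefore contains the interior $\tau^\circ$ of a $d$-dimensional unimodular cone $\tau$. Each proper face of a cone $C_\Gamma$ is the cone of a contraction of $\Gamma$, so the boundary of $C_\Gamma$ contains no generic point. Hence for every tree
\begin{equation}\label{eq:tau}
C_\Gamma\cap\tau^\circ\neq\emptyset\iff\tau\subseteq C_\Gamma\iff p\in C_\Gamma .
\end{equation}
Let $x_1,\dots,x_d$ be the integral coordinates on $W$ in which $\tau$ is the positive orthant. They identify $T^n/T$ with the torus of $(\PP^1)^d$. We take $\Ev^\rub$ fine enough to map to $(\PP^1)^d$.

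Our insertion $\gamma$ is the class of the closure of $\{P\}\times\prod_jY_j^\circ$, for a point $P\in T^n$. Since $T$ acts freely on $T^n$, this locus maps isomorphically onto a fibre of $\Ev^\circ/T\to T^n/T$. So $\rho_\star\gamma$ is the pullback of the point class of $(\PP^1)^d$, and in Theorem \ref{thm:RUK} we may take
\[
\phi=\prod_{j=1}^d\max(x_j,0).
\]

\emph{Step 2: the pushforward of $\gamma_\rub$ over the compact type locus.}
The strata of $\Mct_{g,n+r}$ are indexed by trees $\Gamma$ with genera at their vertices. The cone of such a stratum is $\RR_{\geq0}^{E(\Gamma)}$, and on it $\gamma_\rub=\phi\circ\ev_\Gamma$. By the projection formula, $\nu_\star\gamma_\rub$ can be computed on any modification on whose cones this function is polynomial. We use the one obtained by cutting every cone along the hyperplanes $x_j\circ\ev_\Gamma=0$. There each function $\max(x_j\circ\ev_\Gamma,0)$ defines an effective Cartier divisor $H_j$, and $\gamma_\rub=H_1\cdots H_d$.

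A stratum of the modification lies in $\bigcap_jH_j$ exactly when the relative interior of its cone maps into $\tau^\circ$. By \eqref{eq:tau} it then lies over a stratum whose tree satisfies $p\in C_\Gamma$, and so has at least $d$ edges. As $\nu_\star\gamma_\rub$ has codimension $d$, it is a linear combination of the closures of the strata with $\Gamma\in R_p$.

Fix such a stratum. Transversally to it, the modification is \'etale locally the toric modification of $\mathbb{A}^{E(\Gamma)}$ given by our subdivision. By \eqref{eq:tau}, $\ev_\Gamma^{-1}(\tau)$ is a cone of this subdivision. Let $U$ be its affine chart. The $H_j$ meet only at the torus fixed point of $U$. On $U$ they are the pullbacks of the coordinate hyperplanes under the toric morphism $U\to\mathbb{A}^d$ induced by $\ev_\Gamma$, which is finite of degree $|\det\ev_\Gamma|$. This degree is therefore their intersection number, and
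\[
\nu_\star\gamma_\rub=\sum_{\Gamma\in R_p}|\det\ev_\Gamma|\sum_{\sum g_V=g}\xi_\star1\qquad\text{on }\Mct_{g,n+r}.
\]

\emph{Step 3: multiplication by $\lambda_g$.}
By Theorem \ref{thm:RUK}, equation \eqref{eq:TC} and the projection formula, the class $\pi_\star(\ev^\star\gamma\cap\Mvir)$ agrees on $\Mct_{g,n+r}$ with the product of this sum and $\theta(a)^g\theta(b)^g/(g!)^2$. By (T1), the two agree on $\Mbar_{g,n+r}$ after multiplication by $(-1)^g\lambda_g$. Finally, $\Lambda_g(\Delta)\cdot\xi_\star1=\xi_\star\prod_V\Lambda_{g_V}(\Delta_V)$ by Lemma \ref{lem:Lambda}(1).
\end{proof}

\section{Vertex contributions}\label{sec:vertex}

In this section we compute the two kinds of integral that occur at a vertex. For unpointed vertices, put
\[
c_g=\int_{\Mbar_{g,3}}\Lambda_g\big((1,0),(0,1),(-1,-1)\big),\qquad s(u)=\sum_{g\geq0}c_gu^{2g+1}.
\]
Lemma \ref{lem:Lambda}(2) gives
\begin{equation}\label{eq:three}
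\int_{\Mbar_{g,3}}\Lambda_g(v,v',-v-v')=c_g\,(v\wedge v')^{2g}.
\end{equation}
For pointed vertices, let $(v_1,\dots,v_m)$ be a balanced tuple in $\ZZ^2$ with $m\geq2$, zero entries being allowed. Label the markings $0,1,\dots,m$ and put
\[
F(v_1,\dots,v_m)=\sum_{g\geq0}u^{2g}\int_{\Mbar_{g,m+1}}\psi_0^{m-2}\,\Lambda_g(0,v_1,\dots,v_m).
\]
The function $F$ is symmetric. If all the $v_j$ are horizontal then $\theta(b)=0$, so only $g=0$ contributes and $F=\int_{\Mbar_{0,m+1}}\psi_0^{m-2}=1$.

\subsection{A linear relation}

\begin{proposition}\label{prop:relation}
If $w,v_1,\dots,v_m\in\ZZ^2$ have sum zero, then
\begin{equation}\label{eq:relation}
\sum_{j=1}^ms(u\,w\wedge v_j)\,F(v_1,\dots,v_j+w,\dots,v_m)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Consider $\Lambda=\Lambda_g(0,w,v_1,\dots,v_m)$, with markings $0,*,1,\dots,m$. Put
\[
a'=(0,0,w\wedge v_1,\dots,w\wedge v_m),\qquad c=(1,-1,0,\dots,0).
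\]
The vector $a'$ is a linear combination of the two rows of $(0,w,v_1,\dots,v_m)$. So $\Lambda\cdot\langle a',c\rangle=0$ by \eqref{eq:polar}. Since $a'$ and $c$ have disjoint supports, \eqref{eq:theta} gives
\[
\langle a',c\rangle=\sum_{g'=0}^g\ \sum_{J\subseteq\{1,\dots,m\}}\Big(\sum_{j\in J}w\wedge v_j\Big)D_{g',J\cup\{*\}} .
\]
The coefficient vanishes when $J$ is empty or is all of $\{1,\dots,m\}$.

Integrate the remaining terms against $\psi_0^{m-2}\Lambda$, using Lemma \ref{lem:Lambda}(1). The side containing $*$ carries a cycle of dimension $|J|-1$ and no $\psi$ class, so only the sets $J=\{j\}$ contribute. By \eqref{eq:three}, that side and the coefficient together give $c_{g'}(w\wedge v_j)^{2g'+1}$. On the other side the node has vector $v_j+w$, so we get the coefficient of $u^{2(g-g')}$ in $F(v_1,\dots,v_j+w,\dots,v_m)$. Multiply by $u^{2g+1}$ and sum over $g$.
\end{proof}

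For the rest of the section let $z=(1,0)$.

\subsection{Unpointed vertices}

\begin{proposition}\label{prop:sine}
We have $s(u)=2\sin(u/2)$.
\end{proposition}

\begin{proof}
By (T3), the dilaton equation and \eqref{eq:three},
\[
F(v_1,v_2,v_3)=\sum_{g\geq0}(2g+1)\,c_g\,(u\,v_1\wedge v_2)^{2g}=s'(u\,v_1\wedge v_2).
\]
Apply \eqref{eq:relation} to the tuple $(z,z,-w-2z)$, where $w\wedge z=1$. The result is
\[
2s(u)s'(u)=s(2u).
\]
Since $c_0=1$, comparing coefficients of $u^{2g+1}$ for $g\geq1$ gives
\[
(2^{2g+1}-4g-4)\,c_g=(2g+2)\sum_{0<i<g}c_ic_{g-i}.
\]
The factor on the left is non-zero for $g\geq2$, so $c_1$ determines $s$. The series $2\sin(u/2)=u-u^3/24+\cdots$ satisfies the same equation. It remains to check that $c_1=-1/24$.

In genus one, $\lambda_1^2=0$ and $\psi_i=\lambda_1+\sum_{I\ni i}D_{0,I}$. Hence \eqref{eq:theta} gives
\[
\theta(1,0,-1)=\lambda_1+D_{0,\{1,3\}}+D_{0,\{1,2,3\}}.
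\]
Theta classes vanish in genus zero by (T2). So by (T3), the class $\theta(0,1,-1)$ restricts to zero on $D_{0,\{1,2,3\}}$, and to $\theta(1,-1)=\frac12(\psi_1+\psi_2)$ on $D_{0,\{1,3\}}\cong\Mbar_{1,2}$. Therefore $c_1=-\int_{\Mbar_{1,2}}\lambda_1\psi_1=-1/24$.
\end{proof}

\subsection{Pointed vertices}

\begin{proposition}\label{prop:pointed}
With $q^{1/2}=e^{\ii u/2}$ we have $F=M$.
\end{proposition}

\begin{proof}
We first check that $M$ satisfies \eqref{eq:relation}. The quantum torus is the associative $\CC[[u]]$-algebra with basis $y^v$, for $v\in\ZZ^2$, and product $y^vy^{v'}=q^{v\wedge v'/2}y^{v+v'}$. By Proposition \ref{prop:sine},
\[
[y^w,y^v]=\ii\,s(u\,w\wedge v)\,y^{v+w}.
\]
Consider the symmetrised product $\frac1{m!}\sum_\sigma y^{v_{\sigma(1)}}\cdots y^{v_{\sigma(m)}}$. For a balanced tuple it equals $M(v_1,\dots,v_m)$. If instead $\sum_jv_j=-w$, it is a multiple of $y^{-w}$, so its commutator with $y^w$ is zero. Expanding this commutator by the Leibniz rule gives \eqref{eq:relation} for $M$.

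Thus $G=F-M$ is symmetric, satisfies \eqref{eq:relation}, and vanishes on tuples of horizontal vectors. We show by descending induction on $l$ that $G$ vanishes on every balanced tuple
\[
\mathbf{v}=(\underbrace{z,\dots,z}_{l},v_{l+1},\dots,v_m).
\]
If all entries are horizontal, as happens when $l=m$, there is nothing to prove. Otherwise we may assume by symmetry that $v_{l+1}\wedge z\neq0$. Apply \eqref{eq:relation} with $w=v_{l+1}-z$ to the tuple obtained from $\mathbf{v}$ by replacing $v_{l+1}$ with $z$. The terms with $j>l+1$ vanish by induction, and the first $l+1$ terms are equal by symmetry. This leaves
\[
(l+1)\,s(u\,v_{l+1}\wedge z)\,G(\mathbf{v})=0,
\]
so $G(\mathbf{v})=0$. The case $l=0$ is the proposition.
\end{proof}

\section{Completing the proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Integrate Proposition \ref{prop:decomp} against $\prod_i\psi_i^{k_i}$ and sum over $g$:
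\[
\sum_{g\geq0}\Ng\,u^{2g}=\sum_{\Gamma\in R_p}|\det\ev_\Gamma|\prod_V\Big(\sum_{g\geq0}u^{2g}\int_{\Mbar_{g,n_V}}\psi^{k_V}\Lambda_g(\Delta_V)\Big).
\]
Here $\psi$ is taken at the contracted leg when $V$ is pointed. The cycle $\Lambda_g(\Delta_V)$ has dimension $n_V-3$, so $\Gamma$ contributes only if $n_V=k_V+3$ for all $V$. By Lemma \ref{lem:types} the sum runs over $\Tp$.

A pointed vertex contributes $m_V(q)$, by Proposition \ref{prop:pointed}. Now multiply both sides by $u^{n-1}$. By Lemma \ref{lem:det}, the factor $u^{n-1}|\det\ev_\Gamma|$ is the product of $u|V|$ over the unpointed vertices. By \eqref{eq:three} and Proposition \ref{prop:sine}, each unpointed vertex then contributes
\[
u|V|\sum_{g\geq0}c_g\,(u|V|)^{2g}=2\sin\frac{u|V|}{2}=-\ii\,\big(q^{|V|/2}-q^{-|V|/2}\big)=m_V(q).
\]
Hence $u^{n-1}\sum_g\Ng u^{2g}=\sum_{h\in\Tp}\prod_Vm_V(q)=\Ntrop(q)$.
\end{proof}

\end{document}
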